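\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\def\pf{\noindent {\it Proof.} }
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\SS{\mathcal S}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tree}{tree}

\begin{document}

\begin{center}
{\Large\bf Duality Formulae and Symmetries of the\\[3pt] Generalized Ramanujan Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm \noindent{\bf Abstract.} {\small
Guo and Zeng proved Chapoton's conjecture that the polynomials given by
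$$Q_1=1,\quad Q_{n+1}=[x+nz+(y+t)(n+y\partial_y)]Q_n$$
satisfy $Q_n(x,y,z,t)=Q_n(x+nz+nt,y,-t,-z)$. We extend this duality to triangular
recurrences on an Askey--Wilson grid with a free variable in every column, and we
characterize the recurrences that admit such a duality. We also find all the
symmetries of $Q_n$ itself: for every $n\geq5$, the birational transformations of
$\C^4$ preserving $Q_n$ are linear and form the group
$\mathfrak S_3\times\mathbb Z/(n-1)\mathbb Z$. This fails for every $n\le4$.}

\vskip 0.2cm
{\small \noindent{\bf Keywords}: Ramanujan polynomials, duality, Askey--Wilson grid,
increasing plane tree, birational symmetry

\vskip 0.2cm
\noindent{\bf MR Subject Classifications}: Primary 05A19; Secondary 05A30, 05C05, 14E07}

\section{Introduction}
The successive derivatives of the solution $w$ of Lambert's equation $we^{-w}=\xi$,
and of $e^{xw}$, are governed by the Ramanujan polynomials, which count rooted
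labeled trees by improper edges \cite{Shor,DR,Zeng}. Besides their defining
recurrence, these polynomials satisfy a second one, found by Berndt, Evans and
Wilson \cite{BEW} and by Shor \cite{Shor}. Chen and Guo \cite{CG} proved it by a
bijection, and Chen and Yang \cite{CY} by a grammar.

Chapoton introduced the polynomials $Q_n=Q_n(x,y,z,t)$ with
\begin{equation}\label{eq:def}
Q_1=1,\quad Q_{n+1}=[x+nz+(y+t)(n+y\partial_y)]Q_n,
\end{equation}
which reduce to those of Ramanujan when $z=1$ and $t=0$. Guo and Zeng \cite{GZ}
interpreted them in plane trees and proved Chapoton's \emph{duality formula}
\begin{equation}\label{eq:dual}
Q_n(x,y,z,t)=Q_n(x+nz+nt,y,-t,-z),
\end{equation}
whose case $t=0$ is the second recurrence above. Later work on $Q_n$ has dealt with
log-convexity \cite{LZ} and with other tree models \cite{Ran}. We know of no
published extension of \eqref{eq:dual} to a larger family.

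Our first result extends \eqref{eq:dual} to infinitely many variables. For $q\neq0$
put $\{h\}=q^{h-1}+q^{h-3}+\cdots+q^{1-h}$. Let $(\lambda_j)_{j\in\mathbb Z}$ be a
sequence for which $\lambda_{j+1}-\{2\}\lambda_j+\lambda_{j-1}$ does not depend on
$j$. Thus we may take $\lambda_j=Aq^j+Bq^{-j}$, or $\lambda_j=Aj^2+Bj$ if $q=1$.

\begin{thm}\label{thm:aw}
Let $x_0,x_1,\ldots$ be indeterminates. Define $T_{1,0}=1$ and
\begin{equation*}
T_{m+1,k}=(x_k+\lambda_{2m+k})T_{m,k}+\{m+k-1\}T_{m,k-1},
\end{equation*}
where $T_{m,k}=0$ unless $0\le k<m$. Then $T_{n,k}$ is unchanged when every
$\lambda_j$ is replaced by $\lambda_{2n-j}$.
\end{thm}

For $q=1$, $\lambda_j=j(z+t)/2$ and $x_k=x+k(t-z)/2$ we have
$\sum_kT_{n,k}y^k=Q_n$, and Theorem~\ref{thm:aw} becomes \eqref{eq:dual}. For an
instance outside \eqref{eq:dual}, take $q=1$ and $\lambda_j=j^2$. Then
$$T_{4,2}=8(x_0+2^2)+4(x_1+5^2)+3(x_2+8^2)=8(x_0+6^2)+4(x_1+3^2)+3(x_2+0^2).$$
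Theorem~\ref{thm:aw} has a converse. We shall give a necessary and sufficient
condition for a recurrence with arbitrary weights to have a duality of this kind
(Theorem~\ref{thm:crit}), and list all the solutions when the weights in the first
column are distinct (Theorem~\ref{thm:class}).

Next we ask which other identities like \eqref{eq:dual} hold for $Q_n$ itself. Put
\begin{equation}\label{eq:coord}
u=x+n(z-y),\qquad a=y-z,\qquad b=y,\qquad c=y+t.
\end{equation}
In these coordinates \eqref{eq:dual} fixes $u,b$ and exchanges $a$ with $c$. The
exchange of $b$ with $c$ is the identity
\begin{equation}\label{eq:zhu}
Q_n(x,y,z,t)=Q_n(x,y+t,z+t,-t),
\end{equation}
which can be read off from \eqref{eq:def} and is a case of Zhu's involution
(see Salas and Sokal \cite[Section 2.1]{SS}). Hence $Q_n$ is symmetric in $a,b,c$.
As it is homogeneous of degree $n-1$, it is also unchanged when all the variables
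are multiplied by an $(n-1)$-th root of unity. Our second result says that there is
nothing else, even for a single value of $n$ and for nonlinear substitutions.

\begin{thm}\label{thm:main}
Let $n\geq5$, and let $\phi$ be a birational transformation of $\C^4$ such that
$Q_n\circ\phi=Q_n$. Then $\phi$ is a permutation of $a,b,c$ (fixing $u$) multiplied
by an $(n-1)$-th root of unity. For $n\geq7$ the same holds for every dominant
rational map $\phi$.
\end{thm}

The bound $n\geq5$ is sharp. For $n\le3$ the degree of $Q_n$ is at most $2$, so
there are infinitely many linear symmetries. For $n=4$, with $v=x+2y+2z+2t$ and
$(A,B,C)=(a+2v,b+2v,c+2v)$, one finds the Markov-type cubic
$$Q_4=ABC-v(A^2+B^2+C^2)+5v^3.$$
It is preserved by $(A,B)\mapsto(-A,-B)$ and by the involution $C\mapsto AB/v-C$.

Section~2 contains the proof of Theorem~\ref{thm:aw}, its converse, and a
$q$-analogue of a product formula of Guo and Zeng. In Section~3 we attach a Lambert
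function to $Q_n$, as asked in \cite[Section 7]{GZ}, and deduce an interpretation in
forests that displays the symmetry in $a,b,c$. The linear symmetries are determined
in Section~4. In Section~5 we bound the singularities of the surface $Q_n=0$, and in
Section~6 we deduce Theorem~\ref{thm:main}. Some open problems are listed at the end.

\section{Duality formulae for triangular recurrences}
Let $a_k(m)$, $g_k(m)$ ($0\le k<m$) and $b_k(m)$ ($k\geq0$, $m\geq1$) be complex
numbers. Define $T_n=\sum_{k=0}^{n-1}T_{n,k}y^k$ by $T_1=1$ and
\begin{equation}\label{eq:gen}
T_{m+1,k}=(x_k+a_k(m))T_{m,k}+g_{k-1}(m)T_{m,k-1}.
\end{equation}
Let $T_n^*$ be obtained from $T_n$ by replacing each $a_k(m)$ by $b_k(n-m)$. We call
$(a,b,g)$ a \emph{dual triple} if $T_n=T_n^*$ in $\C[y,x_0,x_1,\ldots]$ for all $n$.

\begin{thm}\label{thm:crit}
The triple $(a,b,g)$ is dual if $a_0=b_0$ and
\begin{equation}\label{eq:crit}
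g_k(h)\,[a_{k+1}(i)-b_{k+1}(j)]=g_k(h+1)\,[a_k(i)-b_k(j)]
\end{equation}
whenever $j\geq1$ and $h=i-j>k\geq0$. If no $g_k(m)$ vanishes, these conditions are
also necessary.
\end{thm}

\pf The argument develops the operator proof of \eqref{eq:dual} in
\cite[Section 6]{GZ}. Define linear operators by
$$A_iy^k=a_k(i)y^k,\qquad B_jy^k=b_k(j)y^k,\qquad C_hy^k=x_ky^k+g_k(h)y^{k+1},$$
so that
$$T_{i+1}=(C_i+A_i)\cdots(C_1+A_1)1,\qquad T^*_{i+1}=(C_i+B_1)\cdots(C_1+B_i)1.$$
Setting $y=0$ shows that $a_0=b_0$ is necessary, and we assume it from now on. For
$h=i-j$ put
\begin{align*}
E_{ij}&=(C_{h+1}+A_i)(C_h+B_j)-(C_{h+1}+B_j)(C_h+A_i)\\
&=(A_i-B_j)C_h-C_{h+1}(A_i-B_j).
\end{align*}
For $k<h$ we have $E_{ij}y^k=\varepsilon_k(i,j)y^{k+1}$, where $\varepsilon_k(i,j)$
is the left side of \eqref{eq:crit} minus the right side.

Suppose $T_i=T_i^*$. Then $T_{i+1}=(C_i+A_i)(C_{i-1}+B_1)\cdots(C_1+B_{i-1})1$.
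Exchange $A_i$ successively with $B_1,\ldots,B_{i-1}$, and use $A_i1=B_i1$ at the
end. This gives
\begin{multline}\label{eq:tele}
T_{i+1}-T^*_{i+1}=\sum_{j=1}^{i-1}(C_i+B_1)\cdots(C_{h+2}+B_{j-1})\\
\times E_{ij}\,(C_{h-1}+B_{j+1})\cdots(C_1+B_{i-1})1,
\end{multline}
where $E_{ij}$ acts on a polynomial of degree less than $h$ in $y$. Sufficiency
follows by induction on $i$.

Conversely, let the triple be dual, fix $i$, and suppose that $k$ is least such that
some $\varepsilon_k(i,j)$ is nonzero. The coefficient of $y^{k+1}$ in
\eqref{eq:tele} is
$$0=\sum_{j=1}^{i-k-1}\varepsilon_k(i,j)\,W_j\prod_{l=1}^{j-1}(x_{k+1}+b_{k+1}(l)),$$
where $W_j\in\C[x_0,\ldots,x_k]$ contains the term
$g_0(1)\cdots g_{k-1}(k)x_k^{h-1-k}$ and so is nonzero. The products have distinct
degrees in $x_{k+1}$. Hence all the $\varepsilon_k(i,j)$ vanish, a contradiction. \qed

\noindent{\it Proof of Theorem~\ref{thm:aw}.} As a function of $h$, the difference
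$D_h=\lambda_{s+h}-\lambda_{s-h}$ satisfies $D_0=0$ and $D_{h+1}=\{2\}D_h-D_{h-1}$.
Thus $D_h=\{h\}D_1$. Take $a_k(m)=\lambda_{2m+k}$, $b_k(m)=\lambda_{2m-k}$ and
$g_k(m)=\{m+k\}$. Then
$$a_k(i)-b_k(j)=\{h+k\}(\lambda_{i+j+1}-\lambda_{i+j-1}),$$
and \eqref{eq:crit} follows. \qed

Guo and Zeng deduced from \eqref{eq:dual} that
$Q_n(x,z,z,t)=\prod_{k=1}^{n-1}(x+nz+kt)$. We obtain a $q$-analogue, in which
$[m]=1+q+\cdots+q^{m-1}$.

\begin{cor}
Let $U_{1,0}=1$, let $U_{m,k}=0$ unless $0\le k<m$, and let
$$U_{m+1,k}=\bigl(x+(z+t)[m+k]-zq^{-k}[k]\bigr)U_{m,k}+q^{1-k}[m+k-1]U_{m,k-1}.$$
Then
$$\sum_{k=0}^{n-1}U_{n,k}z^k=\prod_{m=1}^{n-1}\bigl(x+(z+t)[n-m]+z[m]\bigr).$$
\end{cor}

\pf Take $a_k(m)=(z+t)[m+k]$, $b_k(m)=(z+t)[m]$ and $g_k(m)=q^{-k}[m+k]$. Since
$[i+k]-[j]=q^j[h+k]$, this triple is dual. Put $x_k=x-zq^{-k}[k]$. The value of
$(C_m+B_{n-m})y^k$ at $y=z$ is $z^k(x+(z+t)[n-m]+z[m])$. So the value of $T_n^*$ at
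$y=z$ is the stated product. \qed

We now solve \eqref{eq:crit}. A sequence of distinct numbers
$\alpha_1,\alpha_2,\ldots$ is an \emph{Askey--Wilson grid} if
$\alpha_{m+1}-\beta\alpha_m+\alpha_{m-1}$ is constant for some $\beta$. These are
the sequences that occur in Leonard's theorem on the duality of orthogonal
polynomials \cite{Leo}. We define $\alpha_0$ by the same relation. The ratio
\begin{equation}\label{eq:psi}
\psi(h)=\frac{\alpha_{i+1}-\alpha_{j-1}}{\alpha_i-\alpha_j}\qquad(h=i-j\geq1)
\end{equation}
then depends only on $h$. Indeed, subtracting the relations at $i$ and $j$ gives
$\psi(1)=\beta+1$, $\psi(2)=\beta$ and $\psi(h)=\beta-1/\psi(h-2)$.

\begin{thm}\label{thm:class}
Suppose that no $g_k(m)$ vanishes and that the numbers $\alpha_m=a_0(m)$ are
distinct. Then $(a,b,g)$ is a dual triple if and only if there are constants
$p_k,r_k,c_k$, with $(p_0,r_0,c_0)=(1,0,0)$, such that
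\begin{itemize}
\item[(i)] either $(\alpha_m)$ is an Askey--Wilson grid, or all the $r_k$ vanish
(and the terms containing them below are omitted);
\item[(ii)] $a_k(m)=p_k\alpha_m+r_k\alpha_{m+1}+c_k$ and
$b_k(m)=p_k\alpha_m+r_k\alpha_{m-1}+c_k$;
\item[(iii)] $g_k(h+1)(p_k+r_k\psi(h))=g_k(h)(p_{k+1}+r_{k+1}\psi(h))$ for $h>k$.
\end{itemize}
\end{thm}

\pf Put $\varphi_0=1$ and $\varphi_{k+1}(h)=\varphi_k(h)g_k(h+1)/g_k(h)$ for $h>k$.
By Theorem~\ref{thm:crit} and induction on $k$, the triple is dual if and only if
\begin{equation}\label{eq:phi}
a_k(i)-b_k(j)=\varphi_k(i-j)(\alpha_i-\alpha_j)\qquad(j\geq1,\ i-j\geq k\geq0).
\end{equation}
Conditions (i)--(iii) imply \eqref{eq:phi}, with $\varphi_k=p_k+r_k\psi$.

Conversely, assume \eqref{eq:phi}, fix $k\geq1$, and write $\varphi=\varphi_k$. Take
the alternating sum of \eqref{eq:phi} over $\{i,i+1\}\times\{j-1,j\}$. For $j\geq2$
and $h=i-j\geq k$ we get
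\begin{equation}\label{eq:mixed}
[\varphi(h+2)-\varphi(h+1)](\alpha_{i+1}-\alpha_{j-1})
=[\varphi(h+1)-\varphi(h)](\alpha_i-\alpha_j).
\end{equation}
If $\varphi$ is constant, put $p_k=\varphi$ and $r_k=0$. Otherwise none of the
brackets in \eqref{eq:mixed} vanishes. So, for $j\geq2$ and $h\geq k$, the ratio
\eqref{eq:psi} is nonzero and depends only on $h$. For $h\geq k+2$ put
$\beta_h=\psi(h)+1/\psi(h-2)$. Then the sequence
$(\alpha_{m+1}-\beta_h\alpha_m+\alpha_{m-1})_{m\geq2}$ has period $h$. If
$\beta_h\neq\beta_{h+1}$, subtraction would make $(\alpha_m)_{m\ge2}$ periodic. Hence
$\beta_h=\beta_{h+1}$, and our sequence has periods $h$ and $h+1$. It is therefore
constant, and $(\alpha_m)$ is an Askey--Wilson grid.

The solutions $\varphi$ of \eqref{eq:mixed} form a space of dimension at most $2$,
which contains $1$ and $\psi$. These two are independent. Indeed, if $\psi(h)=\kappa$
for all $h\geq k$, the differences $\delta_m=\alpha_{m+1}-\alpha_m$ satisfy
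$\delta_{m\pm1}=\kappa\delta_m$ for large $m$, so $\kappa=\pm1$. But $\kappa=-1$
gives $\alpha_{m+2}=\alpha_m$, while $\kappa=1$ gives $\psi(h)=(h+2)/h\neq1$.

Thus $\varphi_k=p_k+r_k\psi$ in every case, which proves (i) and (iii). Now
\eqref{eq:phi} reads
$$a_k(i)-p_k\alpha_i-r_k\alpha_{i+1}=b_k(j)-p_k\alpha_j-r_k\alpha_{j-1}\qquad(i-j\geq k).$$
So both sides equal a constant $c_k$. \qed

\begin{rmk}
Formula \eqref{eq:dual} is the case $\alpha_m=m(z+t)$, $r_k=k/2$, $p_k=1-k/2$. When
all the $r_k$ vanish, any two $A_i$ may be exchanged in the proof of
Theorem~\ref{thm:crit}, and $T_n$ is simply a symmetric function of
$\alpha_1,\ldots,\alpha_{n-1}$.
\end{rmk}

\section{A Lambert function and forests of plane trees}
From now on $u,a,b,c$ are given by \eqref{eq:coord}, and $e_k,h_k$ denote the
elementary and complete symmetric polynomials in $a,b,c$. Put
\begin{equation}\label{eq:F}
f(w)=\sum_{k\geq1}(-1)^{k-1}h_{k-1}\frac{w^k}{k!},\qquad
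F_n(u,a,b,c)=(n-1)!\Res_{w=0}\frac{e^{uw}}{f(w)^n}.
\end{equation}
The Laplace transform of $f$ is $\rho/((\rho+a)(\rho+b)(\rho+c))$. Equivalently,
\begin{equation}\label{eq:ode}
(\partial_w+a)(\partial_w+b)(\partial_w+c)f=0,\qquad (f,f',f'')(0)=(0,1,-e_1).
\end{equation}
The next formula comes from the method of characteristics, which is applied to a
general class of recurrences containing \eqref{eq:def} in \cite{BSV}.

\begin{prop}\label{prop:lambert}
Let $\ell(w)=1-y(e^{tw}-1)/t$ and $s(w)=\int_0^we^{-(z+t)v}\ell(v)\,dv$, and let
$w=w(\xi)$ solve $s(w)=\xi$ with $w(0)=0$. For $n\geq1$ we have
\begin{equation}\label{eq:lambert}
\frac{d^n}{d\xi^n}\,\frac{e^{xw}-1}{x}
=\frac{e^{xw}}{s'(w)^n}\,Q_n\Bigl(x,\frac{ye^{tw}}{\ell(w)},z,t\Bigr).
\end{equation}
Moreover, $Q_n(x,y,z,t)=F_n(u,a,b,c)$.
\end{prop}

\pf The function $\tilde y=ye^{tw}/\ell(w)$ satisfies $\tilde y'=\tilde y(\tilde y+t)$
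and $s''/s'=-(z+t+\tilde y)$. So \eqref{eq:lambert} follows from \eqref{eq:def} by
induction. At $\xi=0$, Lagrange inversion gives $Q_n=(n-1)!\Res e^{xw}s(w)^{-n}$.
Finally $e^{(z-y)w}s(w)$ satisfies \eqref{eq:ode}, and so equals $f(w)$. \qed

When $y=z=1$ and $t=0$, the equation $s(w)=\xi$ is Lambert's equation.

Let $\mathcal I_n$ be the set of forests on $\{1,\ldots,n\}$ whose components are
increasing plane trees; the components themselves are not ordered. A \emph{run} is a
maximal increasing sequence of consecutive children of one vertex.

\begin{prop}\label{prop:forest}
For $n\geq1$, we have
$$Q_n(x,y,z,t)=\sum_{I\in\mathcal I_n}(x+nz-ny)^{\tree(I)-1}\prod_{R}e_{|R|}(y-z,\,y,\,y+t),$$
where $\tree(I)$ is the number of components of $I$ and $R$ ranges over its runs.
\end{prop}

\pf Regard the $h_k$ in \eqref{eq:F} as independent variables, and define the $e_k$
by $E(v)=\sum e_kv^k=1/\sum h_k(-v)^k$. Let $D$ be the derivation with
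$Dh_k=h_1h_k-h_{k+1}$. Then $Df=f'+e_1f-1$ and $DE=E(E-1)/v-e_1E$. Integrating by
parts in \eqref{eq:F}, we obtain
$$F_{n+1}=(u+ne_1+D)F_n,\qquad De_k=\sum_{i=1}^ke_{i+1}e_{k-i}.$$
The sum over forests obeys the same recurrence. Indeed, the leaf $n+1$ is either a
new component, or the leftmost child of one of the $n$ vertices, or is inserted just
after the $i$-th member of a run of length $k$. In the last case that run is replaced
by runs of lengths $i+1$ and $k-i$. \qed

\begin{rmk}
For a single tree, this expansion of the inverse series of $f$ is a form of a theorem
of Gonz\'alez D'Le\'on \cite{GD}, stated there for Stirling permutations.
Proposition~\ref{prop:lambert} is what links it to $Q_n$.
\end{rmk}

Every monomial $u^ie_1^je_2^ke_3^l$ with $i+j+2k+3l=n-1$ has a positive coefficient
in $F_n$. To see this, take $i$ isolated vertices and one tree with the prescribed
outdegrees in which the children of each vertex increase from left to right.

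For the rest of the paper we fix $n\geq5$ and write
$$F=F_n,\quad d=n-1,\quad X=2u+ne_1,\quad \Delta=e_1^2-4e_2,$$
$$B(X,Y)=\prod_{j=1}^{n-1}(X+(2j-n)Y).$$
Substituting the expansion
$$e^{e_1w/2}f(w)=w+\frac{\Delta}{24}w^3-\frac{e_3}{24}w^4+\frac{\Delta^2-8e_1e_3}{1920}w^5+\cdots$$
in \eqref{eq:F} gives, in decreasing powers of $X$,
\begin{align}
2^dF&=X^d-\binom n3\Delta X^{d-2}+8\binom n4e_3X^{d-3}+\cdots,\label{eq:top}\\
16F_5&=(X^2-\Delta)(X^2-9\Delta)+8e_3(5X+e_1).\label{eq:five}
\end{align}
For $a=b=c=1$ we have $f=e^{-w}(w-w^2/2)$, so
\begin{equation}\label{eq:bessel}
F(u,1,1,1)=\Theta(u+n),\qquad \Theta(x)=\sum_{k=0}^d\frac{(d+k)!}{2^kk!(d-k)!}x^{d-k}.
\end{equation}
This Bessel polynomial has simple zeros, since $\Theta(0)\neq0$ and
$x\Theta''-2(x+d)\Theta'+2d\Theta=0$.

\begin{lem}\label{lem:c0}
We have $F(u,a,b,0)=\prod_{j=1}^{n-1}(u+ja+(n-j)b)=2^{-d}B(X,a-b)$. Where $c$ and the
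$j$-th factor both vanish, we have
$$\partial_cF=\prod_{\substack{1\le i\le n\\ i\neq j,\,j+1}}(b+(i-j)(a-b)).$$
\end{lem}

\pf The first formula is \eqref{eq:def} with $t=-y$. For the second we may assume
$ab(a-b)\neq0$. By partial fractions, $\partial_cf$ at $c=0$ equals $-1/(ab)$ plus a
linear combination of $e^{-aw}$ and $e^{-bw}$. So $\partial_cF_n$ at $c=0$ equals
$F_{n+1}(u,a,b,0)/(ab)$ plus a linear combination of $F_{n+1}(u-a,a,b,0)$ and
$F_{n+1}(u-b,a,b,0)$. Put $u=-ja-(n-j)b$ and apply the first formula to $F_{n+1}$.
The last two terms vanish, and the first is the stated product. \qed

\section{Linear symmetries of $Q_n$}
Let $\SS\subset\PP^3$ be the surface $F=0$, and let $H_a,H_b,H_c$ be the planes
$a=0$, $b=0$, $c=0$. By Lemma~\ref{lem:c0}, the section $\SS\cap H_c$ consists of $d$
distinct lines through the point $P_c$ with $(X:a:b:c)=(0:1:1:0)$, and
$\partial_cF\neq0$ at $P_c$. Hence $\SS$ is smooth along $H_c$, with tangent plane
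$H_c$ at $P_c$. In particular $\SS$ has only finitely many singular points. We define
$P_a$ and $P_b$ in the same way. Such points are called generalized Eckardt points
in \cite{CP}.

Call a plane $H$ \emph{special} if $2^dF|_H=B(\xi,\eta)$ for two independent linear
forms $\xi,\eta$ on $H$.

\begin{lem}\label{lem:planes}
The only special planes are $H_a$, $H_b$ and $H_c$.
\end{lem}

\pf Suppose that $H$ is another one.

We first show that $(1:0:0:0)\notin H$. Otherwise
$2^dF|_H=\prod_i(X+\ell_i)$, where the $\ell_i$ are linear forms in $a,b,c$ whose sum
on $H$ is zero by \eqref{eq:top}. Then $X$ and all the $\ell_i$ lie in the span of
$\xi,\eta$, so the $\ell_i$ are multiples of one form $\ell$. By \eqref{eq:top}, the
nonzero form $abc|_H$ is a multiple of $\ell^3$. This is impossible, as $a,b,c$ span
a space of dimension $2$ on $H$. Thus $a,b,c$ are coordinates on $H$.

Next we show that $P_c\notin H$. Otherwise the curve $\SS\cap H$ is smooth at $P_c$
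with tangent $L_c=H\cap H_c$, so $L_c$ is one of its lines. Hence $H$ has an equation
$u+ja+(n-j)b=\theta c$ with $1\le j\le n-1$. The other $d-1$ lines of $\SS\cap H$
meet $L_c$ in a single point. So the restriction of $F|_H/c$ to $L_c$, which is
$\partial_cF+\theta\,\partial_uF$, is a power of a linear form. Put $a=b+1$ and use
Lemma~\ref{lem:c0}. Then $\partial_uF$ is constant, while $\partial_cF$ is a
polynomial in $b$ of degree $d-1$ with distinct real zeros. By Rolle's theorem the
derivative of $\partial_cF+\theta\,\partial_uF$ has exactly $d-2\geq2$ distinct
zeros, a contradiction.

It follows that $X$ and $a-b$ are coordinates on $L_c$, and that the linear map
$(X,a-b)\mapsto(\xi,\eta)$ on $L_c$ is an automorphism of the binary form $B$. The
same holds on $L_a=H\cap H_a$ and $L_b=H\cap H_b$.

An automorphism of $B$ induces a M\"obius permutation of its zeros
$k_1<\cdots<k_d$, which are equally spaced. This map is real, so it preserves or
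reverses their cyclic order. For four cyclically consecutive zeros $p,q,r,s$, the
cross-ratio $(q-p)(s-r)/((r-p)(s-q))$ is $1/(d-2)^2$ if $(q,r)=(k_d,k_1)$. It is
$(d-1)/(2d-4)$ for the two neighbouring quadruples, and $1/4$ otherwise.

If $d\geq5$, the pair $\{k_1,k_d\}$ is therefore preserved. So the M\"obius map is
$k\mapsto\pm k$, and the automorphism is diagonal. Then $\eta$ vanishes at
$(a,b,c)=(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. Hence $\eta=0$, a contradiction.

If $d=4$, then $B=(X^2-Y^2)(X^2-9Y^2)$, and the M\"obius maps are
$k\mapsto\pm k,\ \pm3/k$. So an automorphism sends $(X,Y)$ to
$$(\omega X,\pm\omega Y)\quad\text{or}\quad(\omega\sqrt3\,Y,\pm\omega X/\sqrt3),\qquad\omega^4=1.$$
We may permute $a,b,c$ and replace $(\xi,\eta)$ by $(\sqrt3\,\eta,\xi/\sqrt3)$. So we
may assume that the first type occurs on $L_a$ and $L_c$. As $\eta\neq0$, the second
type occurs on $L_b$. From $L_a$ and $L_c$ we get $\eta=\omega(a-b+c)$ with
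$\omega^4=1$. From $L_b$ we then get, on $H$,
$$X=\kappa(a+c)+\kappa'b,\qquad \xi=\rho(a-c)+\rho'b,\qquad \kappa^2=\pm3,\quad\rho\neq0.$$
Since $\xi$ is proportional to $X$ on $L_c$ and on $L_a$, we have
$\kappa'/\kappa=\rho'/\rho=-\rho'/\rho$. Thus $\kappa'=\rho'=0$, and $\xi,\eta,F$ all
vanish at $(a,b,c)=(1,2,1)$. But there \eqref{eq:five} gives
$$16F=(4\kappa^2+4)(4\kappa^2+36)+160\kappa+64,$$
which is not a rational number. This contradiction completes the proof. \qed

\begin{prop}\label{prop:linear}
Theorem~\ref{thm:main} holds when $\phi$ is linear.
\end{prop}

\pf The map $\phi$ permutes the special planes. After composing it with a permutation
of $a,b,c$, we may assume that it fixes each of them, and hence each of
$P_a,P_b,P_c$. Then it multiplies $a,b,c$ by one and the same scalar $\alpha$. It
also preserves the plane $X=0$ through the three points, so it multiplies $X$ by a
scalar $\theta$. By \eqref{eq:top},
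$\theta^d=\alpha^2\theta^{d-2}=\alpha^3\theta^{d-3}=1$. Hence $\alpha=\theta$ is a
$d$-th root of unity. \qed

\section{Singularities of the surface $Q_n=0$}
To exclude nonlinear symmetries we show that any singular points of $\SS$ are mild.
By Section~4 and \eqref{eq:bessel}, at a singular point we have $abc\neq0$, and
$a,b,c$ are not all equal.

\begin{lem}\label{lem:milnor}
The Milnor number $\mu$ of a singular point of $\SS$ satisfies
$3\mu\le(d-1)^2(d-2)$.
\end{lem}

\pf A singular point fixed by a $3$-cycle would be $(u,a,b,c)=(0,1,\omega,\omega^2)$,
with $\omega$ a primitive cube root of unity. There $u,e_1,e_2,e_3$ are local
coordinates on $\C^4$, with values $0,0,0,1$. Every monomial of degree $d$ in them
occurs in $F$. So $F$, $\partial F/\partial u$ or $\partial F/\partial e_2$ is
nonzero there, according as $d\equiv0$, $1$ or $2\pmod3$. Hence the
$\mathfrak S_3$-orbit of a singular point has at least three elements.

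By B\'ezout's theorem \cite[Section 12.3]{Ful}, the isolated common zeros of
$\partial_uF$, $\partial_aF$, $\partial_bF$ in $\PP^3$ have total multiplicity at
most $(d-1)^3$. Each singular point lies in the chart $c\neq0$ and contributes its
Milnor number. In the coordinates $X$, $Y=a-b$, $b$, $c$ we have $2^dF=B(X,Y)+cG$,
where $G$ contains the monomial $b^{d-1}$. So at $P_c$ the three derivatives generate
the ideal $(c,\partial_XB,\partial_YB)$, and $P_c$ contributes $(d-1)^2$. Therefore
$3\mu+(d-1)^2\le(d-1)^3$. \qed

\begin{lem}\label{lem:mult}
The multiplicity $m$ of a singular point of $\SS$ satisfies
$d\geq1+\frac32m(m-1)$.
\end{lem}

\pf Let $\nu_1,\ldots,\nu_r$ ($r=2$ or $3$) be the distinct values among $a,b,c$ at
the point, and let $\nu_i$ occur $n_i$ times. Since $abc\neq0$, the Laplace transform
shows that $f=\sum_ip_i(w)e^{-\nu_iw}$ with $\deg p_i=n_i-1$ exactly. Let $u$, the
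$\nu_i$ and the coefficients of the $p_i$ vary freely near these base values, and
call the resulting function $g$. Put
$$I_k(M)=\frac1{2\pi i}\oint e^{uw}M(w)g(w)^{-n-k}\,dw,$$
over a fixed small circle around $0$. Inside it, $g$ has one simple zero $w_0$, which
is analytic in the parameters. Let $a,b,c$ still denote the list of the $\nu_i$, and
put $\theta=-e_1-g''(w_0)/g'(w_0)$. By \eqref{eq:ode}, the function
$e^{-\theta w}g(w+w_0)/g'(w_0)$ is the series $f$ for $a+\theta,b+\theta,c+\theta$.
Thus $I_0(1)$ is a unit times $F(u-n\theta,a+\theta,b+\theta,c+\theta)$, and it
vanishes to order at least $m$ at the base point.

Let $\mathcal M$ be the set of functions $w^je^{-\nu_iw}$ with $0\le j\le n_i$. Each
of them is $\partial g$ for some analytic vector field $\partial$ in the parameters
of $g$. For $j=n_i$ this uses $\partial g/\partial\nu_i=-wp_ie^{-\nu_iw}$. If $M$ is
a product of $k$ elements of $\mathcal M$, then $\partial M=\chi wM$ with $\chi$
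analytic in the parameters. Hence
$$(n+k)I_{k+1}(M\,\partial g)=\chi\,\partial_uI_k(M)-\partial I_k(M).$$
By induction on $k$, the function $I_k(M)$ vanishes to order at least $m-k$ at the
base point.

Take $k=m-1$ and write $M=w^je^{-\nu w}$. We find that $\partial_u^jF_{n+m-1}$
vanishes at $(u-\nu,a,b,c)$. Now $F_{n+m-1}$ is monic of degree $d+m-1$ in its first
variable. If $r=3$, there are at least $2m-1$ distinct sums $\nu$ of $m-1$ of the
$\nu_i$, and each gives a zero of order at least $m$. If $r=2$ and $n_1=2$, the sums
$i\nu_1+(m-1-i)\nu_2$ ($0\le i<m$) give zeros of order at least $m+i$. In both cases
$d+m-1\geq m(3m-1)/2$. \qed

\begin{lem}\label{lem:prime}
If $n$ or $n+1$ is a prime $p$, then $\SS$ is smooth.
\end{lem}

\pf We begin with a remark on $h_k(\xi)$, where $\xi=(\xi_1,\xi_2,\xi_3)$. Division
by $\prod_i(Z-\xi_i)$ gives
\begin{equation}\label{eq:div}
Z^{k+2}=h_{k-1}(\xi,Z)\prod_i(Z-\xi_i)+h_k(\xi)Z^2+\alpha Z+\beta,
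\end{equation}
and $h_{k-1}(\xi,\xi_i)=\partial_ih_k(\xi)$. So if $h_k$ and its derivatives vanish
at $\xi$, each $\xi_i$ is a multiple zero of $P=Z^{k+2}-\alpha Z-\beta$. In
characteristic $p$ we have $P'=Z^p-\alpha$ for $k=p-1$, and $P+ZP'=-2\alpha Z-\beta$
for $k=p-3$. In these two cases $P$ has at most one multiple zero, and so
$\xi_1=\xi_2=\xi_3$.

Suppose that $\SS$ has a singular point. It is algebraic, since $F$ has integer
coefficients. Fix a valuation of $\overline{\mathbb Q}$ with $\val p=1$. The point
reduces to a singular point of $F$ modulo $p$. We shall use two more facts.
\begin{itemize}
\item[(a)] We have $\val\Theta(p)=1$. Indeed,
$\Theta(p)\equiv(2d-1)!!\,(1+p)\pmod{p^2}$ and $p\le2d-1<3p$.
\item[(b)] Let $\Phi,\Psi$ be integral forms of degrees $k\geq2$ and $k+1$, where the
derivatives of $\Phi$ have no nontrivial common zero modulo $p$. Suppose that
$\epsilon=\min\val\xi_i>0$ and that all derivatives of $\Phi+\Psi$ have valuation at
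least $1$ at $\xi$. Then $(k-1)\epsilon\geq1$, and so $\val(\Phi+\Psi)(\xi)>1$.
\end{itemize}
Modulo $w^p$ we have $f/w=f_0+h_{p-1}w^{p-1}/p!$, where $f_0$ has $p$-integral
coefficients and $f_0^p\equiv1\pmod{p,w^p}$.

Let $n=p$. Then \eqref{eq:F} gives $F\equiv u^{p-1}-h_{p-1}(a,b,c)\pmod p$. By the
opening remark, our point reduces to $(0:1:1:1)$. Write it as
$(u,1+\xi_1,1+\xi_2,1)$. From \eqref{eq:div} and $(1+Z)^{p+1}\equiv(1+Z)(1+Z^p)$ we get
$$F=u^{p-1}-h_{p-2}(\xi_1,\xi_2)-h_{p-1}(\xi_1,\xi_2)+pR,$$
where $R\in\mathbb Z[u,\xi_1,\xi_2]$ and $pR(0)=\Theta(p)$. The form
$h_{p-2}(\xi_1,\xi_2)$ divides $\xi_1^{p-1}-\xi_2^{p-1}$, so it is squarefree modulo
$p$. Apply (b) to $u$ and to $(\xi_1,\xi_2)$ separately. Together with (a), this
gives $\val F=1$ at a zero of $F$, which is absurd.

Let $n=p-1$, and put $\xi=(u-a,u-b,u-c)$. Now $(w/f)^n\equiv f/w\pmod{p,w^{p-1}}$,
and the Laplace transform of $e^{uw}f$ is $(\rho-u)/\prod_i(\rho-\xi_i)$. Hence
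$$F\equiv uh_{p-3}(\xi)-h_{p-2}(\xi)\pmod p.$$
At a singular point modulo $p$ we have $h_{p-3}(\xi)=h_{p-2}(\xi)=0$. Comparing
\eqref{eq:div} for $k=p-3$ and $k=p-2$ then gives
$Z^{p-1}-\beta=h_{p-4}(\xi,Z)\prod_i(Z-\xi_i)$. If $\xi\neq0$, this polynomial has
simple zeros, so the $\xi_i$ are distinct and no $\partial_ih_{p-3}$ vanishes. But
$\partial_ih_{p-2}=h_{p-3}+\xi_i\partial_ih_{p-3}$, so
$0=\partial_iF=(u-\xi_i)\partial_ih_{p-3}$ for $i=1,2,3$, a contradiction. Thus our
point reduces to $\xi=0$. Taking $u=1$, we have
$$F=h_{p-3}(\xi)-h_{p-2}(\xi)+pR,\qquad R\in\mathbb Z[\xi],\quad pR(0)=\Theta(p).$$
Since $h_{p-3}(1,1,1)=\binom{p-1}2\not\equiv0$, the opening remark and Euler's
relation show that (b) applies to $\Phi=h_{p-3}$. Again $\val F=1$, which is absurd. \qed

The \emph{log canonical threshold} $\lct(g)$ of a holomorphic germ $g$ vanishing at
a point is the supremum of the $\gamma$ for which $|g|^{-2\gamma}$ is locally
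integrable. We use the following known results.
\begin{itemize}
\item[(A)] The threshold does not increase on restriction to a hyperplane through the
point, and $\lct(\zeta^2+g(\xi,\eta))=\min\{1,\frac12+\lct(g)\}$
\cite[Sections 7 and 8]{Kol}.
\item[(B)] (Varchenko; see \cite[Theorem 6.40]{KSC}.) In two variables, $\lct(g)$ is
the infimum of $(w_1+w_2)/\ord_w(g)$ over all analytic coordinates and positive
integral weights $w=(w_1,w_2)$. Here $\ord_w(g)$ is the least weight of a monomial
of $g$.
\item[(C)] (Teissier \cite{Tei}.) If an isolated surface singularity in $\C^3$ has
multiplicity $m$ and Milnor number $\mu$, and its general plane section has Milnor
number $\mu'$, then $(m-1)\mu\geq\mu'^2$.
\end{itemize}

\begin{prop}\label{prop:lct}
If $d\geq6$, the threshold of $\SS$ at each of its points is greater than $5/d$.
\end{prop}

\pf First let $g$ be an isolated plane curve singularity of multiplicity $m$ with
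$\lct(g)\le\gamma<1$. By (B), for each $\gamma'\in(\gamma,1)$ there are coordinates
and commensurable weights $w_1\geq w_2>0$ such that $w_1+w_2=\gamma'$ and
$\ord_w(g)\geq1$. The derivatives of $g$ have orders at least $1-w_1$ and $1-w_2$, so
$$\mu(g)\geq\frac{(1-w_1)(1-w_2)}{w_1w_2}=1+\frac{1-\gamma'}{w_1w_2}.$$
Since $w_1w_2\le\gamma'^2/4$, letting $\gamma'\to\gamma$ gives
\begin{equation}\label{eq:mu1}
\mu(g)\geq(2/\gamma-1)^2.
\end{equation}
Also $w_1\geq1/m$, so $w_1w_2\le\frac1m(\gamma'-\frac1m)$ when $\gamma'<2/m$. As
$\mu(g)$ is finite, it follows that if $\gamma<2/m$, then
\begin{equation}\label{eq:mu2}
\gamma>\frac1m\quad\text{and}\quad\mu(g)\geq(m-1)\Bigl(\frac1{\gamma-1/m}-1\Bigr).
\end{equation}

Now suppose that $\SS$ has a point with threshold at most $\gamma=5/d$. It is
singular, say of multiplicity $m$ and Milnor number $\mu$. We have $\gamma<2/m$, by
$d\geq6$ if $m=2$ and by Lemma~\ref{lem:mult} otherwise. By (A) we may apply
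\eqref{eq:mu2} to a general plane section. With (C) this gives
\begin{equation}\label{eq:mu3}
d<5m\quad\text{and}\quad\mu\geq(m-1)\Bigl(\frac1{5/d-1/m}-1\Bigr)^2.
\end{equation}
Lemma~\ref{lem:mult} leaves $m=2$ with $6\le d\le9$, or $m=3$ with $10\le d\le14$, or
$m=4$ with $d=19$. Lemma~\ref{lem:prime} excludes $d=6,9,10,11,12$.

If $m=2$, the local equation is $\zeta^2+g(\xi,\eta)$, where $\mu(g)=\mu$ and
$\lct(g)\le5/d-1/2$, and we use \eqref{eq:mu1}. If $m\geq3$ we use \eqref{eq:mu3}.
The five remaining cases are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$(m,d)$ & $(2,7)$ & $(2,8)$ & $(3,13)$ & $(3,14)$ & $(4,19)$\\ \hline
lower bound for $\mu$ & $70$ & $225$ & $685$ & $3362$ & $16875$\\ \hline
$(d-1)^2(d-2)/3$ & $60$ & $98$ & $528$ & $676$ & $1836$\\ \hline
\end{tabular}
\end{center}
Each of them contradicts Lemma~\ref{lem:milnor}. \qed

\section{Proof of Theorem~\ref{thm:main}}
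By Proposition~\ref{prop:linear} it is enough to prove that $\phi$ is linear. Write
$v=(v_1,\ldots,v_4)$ for the coordinates and $\phi=(\phi_1,\ldots,\phi_4)$.

First let $n\geq7$, and let $\phi$ be a dominant rational map with $F\circ\phi=F$. We
estimate the order of its Jacobian $J\neq0$ along divisors, in the manner of the
classical Noether--Fano method. Let $\gamma$ be the least threshold of $\SS$, so that
$d\gamma>5$ by Proposition~\ref{prop:lct}. Let $E$ be a prime divisor of
$\PP^4\supset\C^4$ such that $r=-\min_i\ord_E\phi_i$ is positive. We claim that
\begin{equation}\label{eq:ord}
\ord_E(J\,dv_1\wedge\cdots\wedge dv_4)\geq\gamma(\ord_EF+dr)-4r-1.
\end{equation}
We may assume $\ord_E\phi_1=-r$. On the target put $\xi_i=v_i/v_1$. Then
$$F=v_1^dF(1,\xi),\qquad
dv_1\wedge\cdots\wedge dv_4=v_1^4\,\frac{dv_1}{v_1}\wedge d\xi_2\wedge d\xi_3\wedge d\xi_4.$$
In particular $\ord_E\phi^*F(1,\xi)=\ord_EF+dr$. Take a log resolution of
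$(\PP^3,\SS)$. The rational map to it induced by $\phi$ is defined at a general point
of $E$, whose image lies over the chart $v_1\neq0$. Near this image there are
coordinates $\eta_i$ such that, up to units,
$$F(1,\xi)=\prod_i\eta_i^{N_i},\qquad
d\xi_2\wedge d\xi_3\wedge d\xi_4=\prod_i\eta_i^{K_i}\cdot\bigwedge_i\frac{d\eta_i}{\eta_i}.$$
Here $K_i\geq\gamma N_i$ by the definition of $\gamma$, and
$\ord_E\phi^*\eta_i\geq0$. A wedge product of logarithmic differentials has at most a
simple pole along $E$. This proves \eqref{eq:ord}.

If $E$ meets $\C^4$, then \eqref{eq:ord} gives $\ord_EJ\geq(d\gamma-4)r-1>0$. Hence
$J$ is a polynomial, and it vanishes on every polar divisor of $\phi$ in $\C^4$. Now
let $E$ be the hyperplane at infinity. Then $\ord_EF=-d$, so $F\circ\phi=F$ forces
$r\geq1$. The left side of \eqref{eq:ord} is $-\deg J-5$, and we obtain
$$\deg J+(d\gamma-4)(r-1)\le0.$$
Thus $J$ is constant and $r=1$. So $\phi$ has no poles in $\C^4$, and it is an
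invertible affine map. Finally $F$ has multiplicity $d$ at $\phi(0)$, so $\phi(0)=0$
by Lemma~\ref{lem:mult}.

It remains to treat birational $\phi$ for $n=5,6$. By Lemma~\ref{lem:prime}, the
threefold $V=\{F(v)=v_0^d\}\subset\PP^4$ is a smooth quartic or quintic. Every
birational self-map of $V$ is a projective transformation. For a quartic this is the
theorem of Iskovskikh and Manin \cite{IM}. For a quintic the canonical class is
trivial, so the map is an isomorphism in codimension one, and it preserves the
hyperplane class, which generates the Picard group. Moreover, $V$ has only finitely
many projective automorphisms \cite{MM}.

For all but finitely many $s\in\C^*$, the map $v\mapsto s^{-1}\phi(sv)$ restricts to
a birational self-map of $U=\{F=1\}\subset V$. So one projective automorphism $g$
occurs for infinitely many $s$, and therefore $\phi(sv)=sg(v)$ identically on
$\C^*\times U$. Replacing $(s,v)$ by $(s/\zeta,\zeta v)$, where $\zeta$ is a
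primitive $d$-th root of unity, shows that $g$ commutes with $v\mapsto\zeta v$. The
fixed locus of this map in $\PP^4$ consists of the origin and the hyperplane at
infinity, and $g$ must preserve both. Hence $g$ is linear and $\phi=g$. \qed

\section{Open problems}
First, is the surface $Q_n=0$ smooth for every $n\geq2$? Lemma~\ref{lem:prime} gives
this for infinitely many $n$, and a general proof would shorten Section~5.

Secondly, does Theorem~\ref{thm:main} hold for all dominant rational maps when $n=5$
or $6$?

Finally, which statistics on plane trees are recorded by $q$ and by the variables
$x_k$ in Theorem~\ref{thm:aw}? It would also be useful to have the explicit solutions
of \eqref{eq:crit} when the $\alpha_m$ are not distinct.

\end{document}
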